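\documentclass{amsart}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Out}{\mathop{\rm Out}\nolimits}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\oV}{\overline{V}}

\begin{document}

\title[Symplectic groups with no unisingular irreducible subgroup]{Symplectic groups over prime fields with no unisingular irreducible subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20H30, 20C20, 20C33, 11G10}
\keywords{Symplectic group, Eigenvalue $1$, Unisingular groups, Primitive roots, Abelian varieties}
\maketitle

{\small{\bf Abstract}
A linear group is unisingular if each of its elements has eigenvalue $1$. For all but $O(x^{1/2+\ep})$ primes $p\leq x$ we give a necessary and sufficient condition for $Sp_{2p}(2)$ to contain a unisingular irreducible subgroup. Together with a recent theorem on primitive roots, this proves Zalesski's conjecture that for infinitely many primes $p$ there is no such subgroup. We obtain the same conclusion for $Sp_{2p}(3)$, and conditionally for every prime field.
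}

\section{Introduction}

A linear group is called {\it unisingular} if each of its elements has eigenvalue $1$. Such groups arise in Katz's work \cite{Ka} on abelian varieties: the number of points of almost every reduction is divisible by a prime $\ell$ exactly when the Galois group acts on the $\ell$-torsion points as a unisingular group. This leads to the problem of describing the unisingular irreducible subgroups of $Sp_{2n}(\ell)$, see \cite[\S 2.2]{Z25}. Many examples are known; for instance, the unisingular irreducible $2$-modular representations of $Sp_{2m}(2)$ are classified in \cite{Z20}. We are concerned with the dimensions in which there is no example at all.

\begin{defi}
For a prime $\ell$, let $\cN_\ell$ be the set of integers $n\geq1$ such that $Sp_{2n}(\ell)$ has no unisingular subgroup acting irreducibly on $\FF_\ell^{2n}$.
\end{defi}

Zalesski \cite[Conjectures 1 and 2]{Z24} conjectured that $\cN_2$ is infinite, and more strongly that it contains infinitely many primes. Both questions are restated in the survey \cite[\S 3]{Z25}. He decided whether $n\in\cN_2$ for all $n<125$ other than $47$, $58$, $67$, $83$, $86$, $103$, $107$. That work relies on tables of representations of degree at most $250$, and to our knowledge no member of $\cN_2$ was known beyond this range. We prove both conjectures, and also their analogue for $\ell=3$.

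\begin{theo}\label{t1}
Let $\ell=2$ or $3$. There is a constant $c>0$ such that, for all large $x$, at least $cx/(\log x)^2$ primes between $x$ and $2x$ lie in $\cN_\ell$.
\end{theo}

For comparison, if $\ell$ is odd then $GL_n(\ell)$ has a unisingular absolutely irreducible subgroup for every $n>8$, see \cite[\S 1]{Z24}.

The arithmetic input of Theorem \ref{t1} is the lower bound in Artin's primitive root problem obtained in the recent preprint \cite{O1}. We quote it without proof as Theorem \ref{art}. Under the generalized Riemann hypothesis (GRH), Hooley's theorem \cite{Ho} can be used instead. The next three theorems, which are the group-theoretic content of the paper, depend on neither. Theorems \ref{t2} and \ref{t3} use the classification of finite simple groups.

To state them we need a family of cyclic codes. Let $r\neq p$ be primes, let $\zeta\in\overline{\FF}_r$ be a primitive $p$-th root of unity, and let $\Tr$ be the trace from $\FF_r(\zeta)$ to $\FF_r$. Set
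$$C(r,p)=\{(\Tr(a\zeta^t))_{t\in\ZZ/p\ZZ}: a\in\FF_r(\zeta)\}\subset \FF_r^p .$$
Another choice of $\zeta$ only permutes the coordinates. A vector is said to have {\it full weight} if none of its coordinates is $0$.

\begin{theo}\label{t2}
For a prime $p>3$ consider the following conditions:

$(1)$ $C(3,p)$ contains no vector of full weight;

$(2)$ $p\equiv1\pmod 3$ and $2p-1$ is a prime.

\noindent If $(1)$ or $(2)$ holds then $p\notin\cN_2$. Conversely, for every $\ep>0$, all but $O(x^{1/2+\ep})$ of the primes $p\leq x$ satisfying neither condition lie in $\cN_2$.
\end{theo}

\begin{theo}\label{t3}
Let $\ell$ be an odd prime, and let $P_\ell$ be the set of primes $p$ such that every prime divisor of $\ell^2-1$ is a primitive root modulo $p$. For every $\ep>0$, all but $O(x^{1/2+\ep})$ of the primes $p\leq x$ in $P_\ell$ lie in $\cN_\ell$.
\end{theo}

In particular, under GRH every set $\cN_\ell$ contains a positive proportion of the primes (Corollary \ref{grh}). In the opposite direction we have the following result, which settles four of the seven values listed above.

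\begin{theo}\label{t4}
Suppose that $n$ is coprime to $3$ and that $-1$ is not a power of $3$ modulo $2n$. Then $n\notin\cN_2$. In particular, $47,58,83,107\notin\cN_2$, and $\cN_2$ has density $0$.
\end{theo}

Our way of deciding whether $1$ is an eigenvalue resembles that of \cite{Z20}. One restricts the module to abelian subgroups on which all its constituents are visible. Two situations singled out there occur here. The first is the torus $T^\#$ of order $3^n$ in $Sp_{2n}(2)$, where one asks whether some weight vanishes on a given element; this produces condition (1). The second is a cyclic subgroup on which the module differs little from a multiple of the regular one; this produces condition (2).

The examples in Theorem \ref{t2} are due to Zalesski \cite{Z24}. So are, for $\ell=2$, the division into the abelian and the simple case and the link between the abelian case and Artin's conjecture; for the latter see also \cite{AGJ}. For $n$ prime, the property of ternary codes behind Theorem \ref{t4} was obtained by Li and Yuan \cite{LY} in terms of cyclically covering subspaces.

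The obstacle left in \cite{Z24} is that the degrees of the modular representations of simple groups are not known. We do not determine them. Instead we show that, outside three explicit families, the relevant degrees form a set much thinner than the set of primes supplied by Theorem \ref{art}. For odd $\ell$ there is a second obstacle, since the group of even sign changes is unisingular for every odd $p$. It is removed in Lemma \ref{sign}. A consequence for abelian varieties is given in Section 6.

\medskip
{\it Notation}\,\, The prime $\ell$ is fixed, and $F=\overline{\FF}_\ell$. Implied constants may depend on $\ell$ and $\ep$. For an $\FF_\ell$-space $V$ we set $\oV=V\otimes F$. The dual of a module $U$ is $U^*$, and $C_V(K)$ is the space of vectors fixed by a group $K$. Brauer characters are taken in characteristic $\ell$. The trivial and the regular character of a group $X$ are $1_X$ and $\rho^{reg}_X$. Simple groups are non-abelian. The rank of a group of Lie type means the rank of the corresponding algebraic group, and fundamental weights $\om_i$ are numbered as in Bourbaki.

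\section{Preliminaries}

\subsection{Cyclic codes}

A cyclic code is a subspace of $\FF_r^p$ invariant under the cyclic shift of the coordinates.

\begin{lemma}\label{code}
Let $r\neq p$ be primes, with $p$ odd.

$(1)$ Every non-zero cyclic code in $\FF_r^p$ contains either $(1,\ldots,1)$ or $C(r,p)$ for some choice of $\zeta$.

$(2)$ If $r$ is a primitive root modulo $p$ then $C(r,p)$ consists of all vectors with coordinate sum $0$. If, in addition, $r$ is odd then it contains a vector of full weight.
\end{lemma}

Proof. The space $\FF_r^p$ is the regular module for a cyclic group of order $p$. It is multiplicity free, and its irreducible submodules are the line of constant vectors and the codes $C(r,p)$. This gives (1). If $r$ is a primitive root then $\dim C(r,p)=p-1$, whence the first claim in (2). For $r$ odd take $(1,1,-2,1,-1,\ldots,1,-1)$. $\Box$

\subsection{Primitive roots}

\begin{theo}\label{art} {\rm\cite{O1}}
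Let $a$ be an integer which is neither $-1$ nor a square. There is $c_a>0$ such that, for all large $x$, the number $a$ is a primitive root modulo at least $c_ax/(\log x)^2$ primes in the interval $(x,2x)$.
\end{theo}

We use this only for $a=2$ and $a=27$.

\subsection{The groups $PSL_2(q)$}

Let $q>5$ be a prime, $q\neq\ell$, and $S=PSL_2(q)$. Every element of $S$ is conjugate into one of three cyclic subgroups $Q,T,T'$, of orders $q$, $(q-1)/2$ and $(q+1)/2$. Each linear character $\theta$ of $T$ with $\theta^2\neq1$ determines an irreducible character $\chi_\theta$ of $S$ of degree $q+1$. It is afforded by a real representation, and
\begin{equation}\label{ps}
\chi_\theta|_Q=\rho^{reg}_Q+1_Q,\qquad
\chi_\theta|_T=2\rho^{reg}_T+\theta+\theta^{-1},\qquad
\chi_\theta|_{T'}=2\rho^{reg}_{T'} .
\end{equation}
The next lemma is read off from the decomposition matrices in \cite{Bu}.

\begin{lemma}\label{bu}
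Let $\phi$ be a non-trivial irreducible Brauer character of $S$. Then one of the following holds:

$(1)$ $\phi(1)=q-1$ or $(q-1)/2$, and $\phi|_Q$ is a summand of $\rho_Q^{reg}-1_Q$;

$(2)$ $\phi$ is self-dual of odd degree, equal to $q$ or $(q+1)/2$;

$(3)$ $\phi$ is the reduction of $\chi_\theta$, where $\theta^2\neq 1$ and $\theta$ has order coprime to $\ell$.

\noindent All the reductions in $(3)$ are irreducible.
\end{lemma}

\begin{lemma}\label{ex2}
If $p$ satisfies condition $(2)$ of Theorem {\rm\ref{t2}} then $p\notin\cN_2$.
\end{lemma}

Proof. Let $q=2p-1$. Then $|T|=p-1$, so we can take $\theta$ of order $3$. The reduction of $\chi_\theta$ modulo $2$ is irreducible of degree $2p$ and has integer values. It is therefore afforded by a representation into $Sp_{2p}(2)$, see \cite[Ch. I, \S 19 and Ch. IV, \S 11]{Fe}. By \eqref{ps}, every element of odd order has eigenvalue $1$. This suffices, since in characteristic $2$ an element has the same eigenvalues as its $2'$-part. $\Box$

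\section{Groups with an abelian normal subgroup}

We begin with examples inside the normalizer of $T^\#$.

\begin{lemma}\label{ex1}
Let $n$ be coprime to $3$, let $\xi\in\overline{\FF}_3$ have order $2n$, and let $A=\FF_3(\xi)$. Suppose that for every $a\in A$ there is an integer $t$ with $\Tr(a\xi^t)=0$. Then $Sp_{2n}(2)$ has a unisingular absolutely irreducible subgroup.
\end{lemma}

Proof. Let $G=A\rtimes\langle\xi\rangle$, where $\xi$ acts on the additive group $A$ by multiplication. The subgroup $H=A\rtimes\langle-1\rangle$ has index $n$, and the trace map gives a homomorphism of $H$ onto $\FF_3\rtimes\langle-1\rangle\cong Sp_2(2)$. Let $V$ be the $G$-module induced from the natural module of $Sp_2(2)$. It is an orthogonal sum of $n$ symplectic planes, and $G$ preserves the form.

The module $\oV$ is induced from the character $a\mapsto\eta^{\Tr(a)}$ of $A$, where $\eta\in\overline{\FF}_2$ has order $3$. The $2n$ conjugates $a\mapsto\eta^{\Tr(a\xi^t)}$ of this character are distinct, so $\oV$ is irreducible. By assumption, each $a\in A$ has eigenvalue $1$. As $G$ is a Frobenius group, every other element is conjugate into $\langle\xi\rangle$. The restriction of $\oV$ to $\langle\xi\rangle$ is the regular module, so these elements have eigenvalue $1$ too. $\Box$

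\medskip
{\it Proof of Theorem} \ref{t4}. We keep the notation of Lemma \ref{ex1} and write $|A|=3^d$. For $a\in A$ we have
$$\sum_{t=0}^{n-1}\Tr(a\xi^t)^2=\sum_{i,j=0}^{d-1}a^{3^i+3^j}\sum_{t=0}^{n-1}\xi^{(3^i+3^j)t}.$$
The number $3^i+3^j$ is even and, by assumption, not divisible by $2n$. So $\xi^{3^i+3^j}$ is an $n$-th root of unity other than $1$, and every inner sum vanishes. As non-zero elements of $\FF_3$ have square $1$, the number of non-zero terms on the left is divisible by $3$. It is therefore less than $n$, and Lemma \ref{ex1} shows that $n\notin\cN_2$.

If $p\equiv11\pmod{12}$ is a prime then $3$ is a square modulo $p$ and $-1$ is not. Hence $p\notin\cN_2$, which covers $47$, $83$ and $107$. If $p\equiv5\pmod{12}$ then $-1$ is a square modulo $p$ and $3$ is not. So $3^j\equiv-1\pmod p$ forces $j$ to be even, while $3^j\equiv-1\pmod 4$ forces $j$ to be odd. Hence $2p\notin\cN_2$, which covers $58$.

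A wreath product construction shows that $n\notin\cN_2$ implies $kn\notin\cN_2$ for all $k\geq1$, see \cite[\S 2]{Z24}. So no member of $\cN_2$ is divisible by a prime congruent to $11$ modulo $12$. The sum of the reciprocals of these primes diverges, and hence $\cN_2$ has density $0$. $\Box$

\medskip
In the rest of this section and in Section 4, $p>\ell+1$ is a prime, $V=\FF_\ell^{2p}$, and $G\leq Sp(V)$ is irreducible and unisingular. We fix a minimal normal subgroup $N$ of $G$.

\begin{lemma}\label{ab}
Suppose that $N$ is an elementary abelian $r$-group. Then $r$ divides $\ell^2-1$, and $V$ is an orthogonal sum of $N$-invariant planes $V_0,\ldots,V_{p-1}$ which are permuted transitively by $G$. The action on these planes identifies $N$ with a cyclic code in $\FF_r^p$ which contains $C(r,p)$ and has no vector of full weight.
\end{lemma}

Proof. As $G$ is irreducible, $C_V(N)=0$, and so $r\neq\ell$. Hence $V$ is the direct sum of the subspaces $C_V(K)$, where $K$ runs over the subgroups of index $r$ in $N$. An element of $N\setminus K$ fixes no non-zero vector of $C_V(K)$. The non-zero summands are permuted transitively by $G$. They are mutually orthogonal, since $C_V(K')\subseteq[V,K]=C_V(K)^\perp$ for $K'\neq K$. So they are non-degenerate of a common even dimension, and their number divides $p$. There is more than one, as $N$ is unisingular. Thus they are $p$ planes. The group $N/K$ acts faithfully on the plane $C_V(K)$, so $r$ divides $|Sp_2(\ell)|$, and hence $\ell^2-1$. In particular, $r\neq p$.

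Choose $g\in G$ inducing a $p$-cycle on the planes, and number them so that $V_t=g^tV_0$. We may take $g$ to be a $p$-element. Then $g^p=1$, because $p$ does not divide $|Sp_2(\ell)|$. Let $V_0=C_V(K_0)$, let $e_0:N\to\FF_r$ be a homomorphism with kernel $K_0$, and set $e_t(a)=e_0(g^{-t}ag^t)$. The map $a\mapsto(e_t(a))_t$ identifies $N$ with a non-zero cyclic code. An element $a$ has eigenvalue $1$ on $V_t$ if and only if $e_t(a)=0$. So the code has no vector of full weight. By Lemma \ref{code}(1), it contains $C(r,p)$. $\Box$

\medskip
Lemma \ref{ab} gives no restriction on $p$ when $r=2$. In that case we look for an element without eigenvalue $1$ outside $N$.

\begin{lemma}\label{sign}
Suppose that $\ell$ is odd and $2$ is a primitive root modulo $p$. Then $N$ is not a $2$-group.
\end{lemma}

Proof. Suppose the contrary. The only involution of $Sp_2(\ell)$ is $-1$. By Lemmas \ref{ab} and \ref{code}(2), $N$ contains every transformation which acts as $-1$ on an even number of the planes $V_t$ and as $1$ on the others.

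As $G$ is irreducible, the stabilizer $G_0$ of $V_0$ is irreducible on $V_0$. Hence some $h\in G_0$ has trace different from $\pm2$ on $V_0$. Indeed, otherwise the image of $G_0$ in $PSL_2(\ell)$ would be an $\ell$-group and would stabilize a line.

Let $\Gamma$ be a cycle of $h$ on the set of planes, and let $h_\Gamma\in SL_2(\ell)$ be the restriction of $h^{|\Gamma|}$ to one plane of $\Gamma$. Then $h$ has eigenvalue $1$ on the sum of the planes of $\Gamma$ if and only if $h_\Gamma$ has eigenvalue $1$, that is, $h_\Gamma$ has trace $2$. Replacing $h$ by $ah$ with $a\in N$ multiplies $h_\Gamma$ by the product of the signs of $a$ along $\Gamma$. Choose the signs on $V_1,\ldots,V_{p-1}$ so that no cycle $\Gamma\neq\{V_0\}$ gives trace $2$. Then choose the sign on $V_0$ so that $a\in N$. The trace on $V_0$ is still different from $2$. So $ah$ does not have eigenvalue $1$, a contradiction. $\Box$

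\begin{corol}\label{abc}
Suppose that $N$ is abelian. If $\ell=2$ then $C(3,p)$ has no vector of full weight. If $\ell$ is odd then $p\notin P_\ell$.
\end{corol}

Proof. If $\ell=2$ then $r=3$ in Lemma \ref{ab}. If $\ell$ is odd and $p\in P_\ell$, then Lemma \ref{sign} excludes $r=2$, and Lemmas \ref{ab} and \ref{code}(2) exclude odd $r$. $\Box$

\section{Groups with a simple normal subgroup}

In this section $N$ is non-abelian. Let $U$ be an irreducible $N$-submodule of $\oV$, and let $\phi$ be its Brauer character.

\begin{lemma}\label{sim}
The group $N$ is simple. Either $U=\oV$, or $\dim U=p$ and $\oV|_N\cong U\oplus U^*$. In both cases
\begin{equation}\label{rat}
\phi(g^{\ell^2})=\phi(g)\quad\mbox{for every $\ell'$-element } g\in N.
\end{equation}
\end{lemma}

Proof. The group $N$ is a direct product of simple groups which are permuted transitively by $G$. By Clifford's theorem, $\oV|_N$ is completely reducible, and its constituents are obtained from $U$ by applying elements of $G$ and field automorphisms. So they are non-trivial of a common dimension $d\in\{2,p,2p\}$.

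The module $U$ is a tensor product of irreducible modules for the simple factors. Suppose that two of these are non-trivial. Then they have dimensions $2$ and $p$, and $U=\oV$. As $\oV$ is faithful, $N$ has only these two simple factors. But $G$ cannot interchange them, a contradiction. So each constituent of $\oV|_N$ is non-trivial on exactly one simple factor.

If $d=2$, choose a non-identity $\ell'$-element in every simple factor. A non-identity semisimple element of $SL_2(F)$ does not have eigenvalue $1$, so neither does the product of the chosen elements on $\oV$. Hence $d\neq2$.

If $d=p$ then the alternating form is degenerate on $U$, and so vanishes on $U$ by irreducibility. Therefore $U=U^\perp$ and $\oV/U\cong U^*$. It follows that $U$ is faithful both for $d=p$ and for $d=2p$, so $N$ is simple.

The Frobenius twist of $U$ has Brauer character $g\mapsto\phi(g^\ell)$. Twisting permutes the isomorphism types of the constituents of $\oV|_N$. There are at most two of them, which gives \eqref{rat}. $\Box$

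\begin{lemma}\label{out}
Suppose that $\dim U=p$ and $U\cong U^*$. Then $U$ is isomorphic to its Frobenius twist, and $|\Out N|>2$.
\end{lemma}

Proof. The first claim holds because $U$ is the only type of constituent. Write $\oV=U\otimes F^2$, where $C_G(N)$ acts on the second factor. For an element of $C_G(N)$, the algebraic multiplicity of the eigenvalue $1$ is a non-zero multiple of $p$. It is also even, as the element is symplectic. So $C_G(N)$ is a unipotent normal subgroup of $G$, and hence trivial. Thus $G/N$ embeds in $\Out N$.

Suppose that $|G:N|\leq2$. As $V$ is irreducible over a finite field, $\oV$ is a direct sum of pairwise non-isomorphic irreducible $G$-modules. As $G/N$ is cyclic, each of them is multiplicity free on $N$. So $\oV=U_1\oplus U_2$, where $U_1\not\cong U_2$ are extensions of $U$. As in Lemma \ref{sim}, $U_1$ is totally isotropic and $U_2\cong U_1^*$.

The non-degenerate $N$-invariant bilinear form on $U_1$ is unique up to a scalar, so $G$ multiplies it by a linear character $\mu$ of $G/N$. The determinant $\delta$ of $U_1$ is also a character of $G/N$, since $N$ is perfect. Hence $\mu^2=1$ and $\mu^p=\delta^2=1$, so $\mu=1$. Then $U_1\cong U_1^*\cong U_2$, a contradiction. $\Box$

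\medskip
There are three families of representations whose degrees are too frequent to be handled by counting. The {\it natural module} of the alternating group $A_n$ is the non-trivial composition factor of the permutation module $F^n$.

\begin{propo}\label{fam}
Suppose in addition that $p>7$.

$(1)$ If $N\cong A_n$ then $U$ is not the natural module.

$(2)$ If $N$ is a classical group in characteristic $\ell$ then $U$ is not the natural module, its dual, or a twist of one of these by a field automorphism.

$(3)$ If $N\cong PSL_2(q)$ with $q\neq\ell$ a prime, then $\ell=2$, $q=2p-1$ and $p\equiv1\pmod3$.
\end{propo}

Proof. We first observe the following.

\smallskip
$(*)$ If $\ell$ is odd and $|\Out N|\leq 2$ then $U$ carries no non-zero $N$-invariant symmetric form.
\smallskip

\noindent For $\dim U=p$ this follows from Lemma \ref{out}. For $U=\oV$ it holds because the invariant form is unique up to a scalar and is alternating.

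(1) Here $n>6$, so $(*)$ deals with odd $\ell$. If $\ell=2$ then the natural module has even dimension, $n-1$ or $n-2$. So $U=\oV$ and $n\in\{2p+1,2p+2\}$. A cycle of length $2p+1$ has eigenvalue $1$ on $F^n$ with multiplicity $n-2p$, which is the number of trivial composition factors of $F^n$. So it does not have eigenvalue $1$ on $U$, a contradiction.

(2) Duality and field automorphisms do not affect the occurrence of eigenvalue $1$. So we may suppose that $U$ is the natural module, of dimension $d\geq p$. The groups $SL_d(q)$, $Sp_d(q)$, $\Omega^-_d(q)$, and $SU_d(q)$ with $d$ odd, contain irreducible elements, namely suitable powers of Singer cycles \cite{Hu}. The groups $\Omega^+_d(q)$, and $SU_d(q)$ with $d$ even, contain $SL_{d/2}(q)$ acting on the sum of its natural module and the dual one. In all these cases we obtain an element without eigenvalue $1$.

There remains $N=\Omega_p(q)$ with $q$ odd. By Lemma \ref{out}, $U$ is isomorphic to its Frobenius twist, so $q=\ell$ by Steinberg's classification of the irreducible modules \cite[\S 13]{St}. Then $|\Out N|=2$, contrary to $(*)$.

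(3) We have $q>5$, as $\dim U\geq 11$. Case (1) of Lemma \ref{bu} does not occur, since a generator of $Q$ would not have eigenvalue $1$. As $|\Out N|=2$, Lemma \ref{out} excludes case (2). So $\phi$ is the reduction of some $\chi_\theta$ as in case (3). Its degree is even, so $q+1=2p$ and $U=\oV$.

As $\chi_\theta$ is afforded by a real representation, an invariant lattice carries an invariant symmetric form, which can be scaled to have non-zero reduction. So $\ell=2$ by $(*)$. Since $U$ is defined over $\FF_2$, we have $\phi(g^2)=\phi(g)$ for all $g$ of odd order. As $\theta$ has odd order, \eqref{ps} gives $\theta^2\in\{\theta,\theta^{-1}\}$. So $\theta$ has order $3$, and $3$ divides $|T|=p-1$. $\Box$

\section{Degrees of representations of simple groups}

We call a set of positive integers {\it thin} if, for every $\ep>0$, it has $O(x^{1/2+\ep})$ members up to $x$. All modules in this section are over $F$.

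\subsection{Alternating groups}

\begin{lemma}\label{alt}
The dimensions of the irreducible modules of the groups $A_n$, $n\geq5$, other than the natural modules, form a thin set.
\end{lemma}

Proof. We may assume that $n\geq15$. Let $U$ be such a module with $1<\dim U\leq x$. Then $U$ is a constituent of the restriction of an irreducible $S_n$-module $D^\lam$ whose dimension is $\dim U$ or $2\dim U$. As $U$ is neither trivial nor natural, $\dim D^\lam\geq n(n-5)/2$ by \cite[Theorem 7]{Ja}. So $n=O(x^{1/2})$.

By \cite[Theorem 5.1]{GLT}, after tensoring $D^\lam$ with the sign representation if necessary, we have $\dim D^\lam\geq2^{(n-\lam_1)/2}$. So $(\lam_2,\lam_3,\ldots)$ is a partition of a number not exceeding $2\log_2(2x)$. There are $\exp(O(\sqrt{\log x}))$ such partitions, and together with $n$ they determine $\lam$. $\Box$

\subsection{Groups of Lie type in characteristic $\ell$}

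For $\ell=2$ we omit type $B$, which gives the same finite groups as type $C$.

\begin{lemma}\label{def}
Consider the $\ell$-restricted irreducible modules of the simply connected simple algebraic groups over $F$, other than the natural modules of the classical groups and their duals. Their dimensions form a thin set.
\end{lemma}

Proof. Groups of bounded rank have only finitely many restricted weights in total. So we may assume that the group is classical of rank $m\geq12$. Consider a non-trivial module as in the statement, with highest weight $\lam=\sum a_i\om_i$ and dimension at most $x$. Its dimension is at least $m^2/2$ by \cite[Theorem 5.1]{Lu}, so $m=O(x^{1/2})$. It remains to show that there are only $x^{o(1)}$ possibilities for $\lam$, uniformly in $m$.

The first $m-1$ simple reflections generate a subgroup $S_m$ of the Weyl group. Let $I=\{i<m:a_i\neq0\}$. The stabilizer of $\lam$ in $S_m$ is the Young subgroup obtained by cutting $\{1,\ldots,m\}$ after each $i\in I$. Its index is the size of an orbit of weights, and so is at most $x$. This index is a multinomial coefficient with $|I|+1$ positive parts. Therefore
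$$(|I|+1)!\leq x\qquad\mbox{and}\qquad 2^{\min(i,m-i)}\leq\binom mi\leq x\quad(i\in I).$$
So $I$ is a subset of size $o(\log x)$ in a given set of at most $2\log_2x$ indices. There are $x^{o(1)}$ such subsets, and each corresponds to at most $\ell^{|I|+1}=x^{o(1)}$ weights $\lam$. $\Box$

\subsection{Groups of Lie type in other characteristics}

Let $S$ be a simple group of Lie type of rank $m$ over $\FF_q$, with $q$ coprime to $\ell$. We use the following known facts, in which $c>0$ and $m_0\geq 9$ are absolute constants.

\smallskip
(A) A non-trivial irreducible $FS$-module has dimension at least $cq$. It has dimension at least $cq^2$ unless $S$ is $PSL_2(q)$ or a Suzuki group, and at least $cq^m$ if $m\geq m_0$. See \cite{LaS}.

(B) If $m\geq m_0$ then at most four integers less than $cq^{2m-3}$ are dimensions of irreducible $FS$-modules. Such modules are trivial or Weil modules. See \cite{GT} for linear groups, \cite{HM,GMST} for unitary groups and for symplectic groups with $q$ odd, and \cite{LaS} for the other classical groups.

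(C) $S$ has at most $27.2\,q^m$ conjugacy classes \cite[Theorem 1.1]{FG}.

\begin{lemma}\label{bdd}
The number of irreducible Brauer characters of $S$ satisfying \eqref{rat} is bounded in terms of $\ell$ and $m$.
\end{lemma}

Proof. Apart from finitely many groups, $S$ is a central quotient of the group $H$ of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group $\mathbf H$. It suffices to prove the claim for $H$. Set $k=\ell^2$. The map $g\mapsto g^k$ permutes both the $\ell$-regular classes and the irreducible Brauer characters of $H$. As the Brauer character table is invertible, the two permutations have equally many fixed points. So we have to bound the number of classes of elements $g$ conjugate to $g^k$.

Let $g=su$ be the Jordan decomposition of such an element. Fix a maximal torus $\mathbf T$ of $\mathbf H$, with Weyl group $W$. Then $s$ is conjugate in $\mathbf H$ to some $t\in\mathbf T$, and $t^k=w(t)$ for some $w\in W$. For a given $w$, this equation has at most $|\det(k-w)|\leq(k+1)^m$ solutions; the determinant is taken on the character lattice and is non-zero. So there are at most $|W|(k+1)^m$ possible $\mathbf H$-classes for $s$.

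As $C_{\mathbf H}(s)$ is connected, each of these classes meets $H$ in a single $H$-class. Finally, $C_{\mathbf H}(s)$ is reductive of rank $m$, so the number of unipotent classes of $C_H(s)$ is bounded in terms of $m$, by the classification of unipotent classes \cite{LiS}. $\Box$

\begin{lemma}\label{cross}
Let $S$ range over the simple groups of Lie type in characteristics other than $\ell$, excluding the groups $PSL_2(q)$ with $q$ prime. The degrees of their irreducible Brauer characters satisfying \eqref{rat} form a thin set.
\end{lemma}

Proof. Given $\ep>0$, choose $m_1\geq m_0$ such that $1/m<\ep/3$ and $m/(2m-3)<1/2+\ep/3$ for all $m\geq m_1$. We need only consider groups having a non-trivial irreducible module of dimension at most $x$.

By (A), there are $O(x^{1/2})$ such groups of rank less than $m_1$. Indeed, for $PSL_2(q)$ and the Suzuki groups $q$ is a proper prime power with $q=O(x)$, and for the other groups $q=O(x^{1/2})$. By Lemma \ref{bdd}, each of them contributes $O(1)$ degrees.

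If $m\geq m_1$ then $cq^m\leq x$, so there are $O(x^{\ep/3}\log x)$ groups to consider. If $x<cq^{2m-3}$ then $S$ contributes at most four degrees, by (B). Otherwise $q^m=O(x^{1/2+\ep/3})$, and by (C) the group $S$ has $O(x^{1/2+\ep/3})$ irreducible Brauer characters altogether. The total is $O(x^{1/2+\ep})$. $\Box$

\subsection{Proofs of the main results}

\begin{propo}\label{thin}
There is a thin set $E_\ell$ with the following property. Let $p\notin E_\ell$ be a prime, and suppose that some unisingular irreducible subgroup of $Sp_{2p}(\ell)$ has a non-abelian minimal normal subgroup. Then $\ell=2$, and $p$ satisfies condition $(2)$ of Theorem {\rm\ref{t2}}.
\end{propo}

Proof. Let $D$ be the union of the thin sets in Lemmas \ref{alt}, \ref{def} and \ref{cross} with the finite set of dimensions of the irreducible modules of the sporadic groups and the Tits group. Let $E_\ell$ consist of the primes $p$ such that $p\leq\max(\ell+1,7)$, or $p\in D$, or $2p\in D$. Then $E_\ell$ is thin.

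Let $p\notin E_\ell$, and let $N$ and $U$ be as in Section 4. By Lemma \ref{sim}, $N$ is simple, \eqref{rat} holds, and $\dim U\in\{p,2p\}$. In particular, $\dim U\notin D$. So $N$ is neither sporadic nor the Tits group. By Proposition \ref{fam}(1), it is not alternating.

Suppose that $N$ is of Lie type in characteristic $\ell$. By \cite[\S\S 12, 13]{St}, $U$ is the restriction of a tensor product of Frobenius twists of restricted irreducible modules for the algebraic group. If two factors were non-trivial, they would have dimensions $2$ and $p$. Then the algebraic group would be $SL_2$ and $p\leq\ell$, which is false. So there is only one non-trivial factor. As $\dim U\notin D$, it is the natural module of a classical group or its dual. This contradicts Proposition \ref{fam}(2).

Thus $N$ is of Lie type in another characteristic. As $\dim U\notin D$, we have $N\cong PSL_2(q)$ with $q$ prime, and Proposition \ref{fam}(3) applies. $\Box$

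\medskip
{\it Proof of Theorems} \ref{t2} {\it and} \ref{t3}. If condition (1) of Theorem \ref{t2} holds, then $p\notin\cN_2$ by Lemma \ref{ex1} with $n=p$ and $\xi=-\zeta$. If condition (2) holds, we use Lemma \ref{ex2}.

Now let $p\notin E_\ell$. Suppose that $\ell=2$ and neither condition holds, or that $\ell$ is odd and $p\in P_\ell$. A minimal normal subgroup of a unisingular irreducible subgroup of $Sp_{2p}(\ell)$ cannot be abelian, by Corollary \ref{abc}. It cannot be non-abelian, by Proposition \ref{thin}. So $p\in\cN_\ell$. $\Box$

\medskip
{\it Proof of Theorem} \ref{t1}. Let $\ell=2$, and let $p>3$ be a prime modulo which $27$ is a primitive root. Then $3$ is a primitive root, so condition (1) of Theorem \ref{t2} fails by Lemma \ref{code}(2). Since a cube generates $\FF_p^\times$, we have $p\not\equiv1\pmod3$, so condition (2) fails too. By Theorem \ref{art} there are at least $c_{27}x/(\log x)^2$ such primes in $(x,2x)$. By Theorem \ref{t2}, all but $O(x^{2/3})$ of them lie in $\cN_2$.

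For $\ell=3$, the set $P_3$ consists of the primes with primitive root $2$. So the result follows in the same way from Theorem \ref{t3} and Theorem \ref{art} with $a=2$. $\Box$

\begin{corol}\label{grh}
Assume GRH for Dedekind zeta functions. Then, for every prime $\ell$, the set $\cN_\ell$ contains a set of primes of positive density.
\end{corol}

Proof. Under GRH, the primes with primitive root $27$ have positive density \cite{Ho}. So do the primes modulo which all members of a given finite set of primes are primitive roots \cite{Ma}. Now apply Theorems \ref{t2} and \ref{t3} as above. $\Box$

\medskip
Remarks. (i) For $\ell\geq5$, the preprint \cite{O2} shows that $P_\ell$ has at least $cx/(\log x)^2$ members in $(x,2x)$, assuming four analytic statements taken from \cite{O1}. Under those assumptions, Theorem \ref{t3} extends Theorem \ref{t1} to every $\ell$.

(ii) The exceptional set in Theorem \ref{t2} is not empty. For $k\geq2$, the irreducible module of $SL_{2k}(2)$ with highest weight $\om_1+\om_{2k-1}$ is self-dual of dimension $4k^2-2$ and has weight $0$. So $2k^2-1\notin\cN_2$. For $k=3$ this gives the prime $17$, which satisfies neither (1) nor (2). In view of this family, we do not expect that the exponent $1/2$ can be lowered.

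\section{An application}

\begin{propo}\label{av}
Let $n\in\cN_\ell$, and let $K$ be a number field containing the $\ell$-th roots of unity. Let $X$ be an abelian variety of dimension $n$ over $K$ whose $\ell$-torsion $X[\ell]$ is an irreducible Galois module. Then $|X(k_v)|$ is coprime to $\ell$ for a set of primes $v$ of $K$ of positive density, where $k_v$ is the residue field at $v$.
\end{propo}

Proof. A polarization gives a non-zero Galois-equivariant alternating pairing on the Tate module, with values in $\ZZ_\ell(1)$. After division by a power of $\ell$, it induces a non-zero alternating form on $X[\ell]$. This form is Galois invariant by the assumption on $K$, and non-degenerate by irreducibility. So the image of the Galois group is an irreducible subgroup of $Sp_{2n}(\ell)$. As $n\in\cN_\ell$, it contains an element $g$ with $\det(1-g)\neq0$.

By Chebotarev's theorem, the primes $v\nmid\ell$ of good reduction whose Frobenius element is conjugate to $g$ have positive density. For these primes, $|X(k_v)|\equiv\det(1-g)\pmod\ell$. $\Box$

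\medskip
For $\ell=2$ there is no condition on $K$. So Theorem \ref{t1} yields the following.

\begin{corol}
There are infinitely many primes $p$ such that every abelian variety of dimension $p$ over a number field, with irreducible $2$-torsion, has an odd number of points modulo a positive proportion of the primes.
\end{corol}

\end{document}
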